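\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\GL{\mathrm{GL}}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{An elementary bound for the average number of integral points on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the curves $y^2=x^3+ax+b$, ordered by height, have on average fewer than $1.2\times10^7$ integral points up to the sign of~$y$. This contains the bound $2.1\times10^8$ of D.~Kim. We keep Mordell's quartic form, but use neither the counting theorems of Bhargava-Shankar nor any result on Thue equations. The forms are counted by congruences, and the points that share a form are counted by two contour integrals.
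\end{abstract}

\tableofcontents

\section{Introduction}\label{section:1}
This article gives an elementary proof that the curves
\begin{align}
Y_{a,b}\colon y^2=x^3+ax+b,\qquad a,b\in\Z,\qquad 4a^3+27b^2\neq0,
\end{align}
have boundedly many integral points on average. Following Kim \cite{Kim}, we identify $(x,y)$ with $(x,-y)$ and order the curves by
\begin{align}
H(Y_{a,b})=\max\{2^{12}3^4|a|^3,\ 2^{14}3^{12}b^2\}.
\end{align}
Let $N(T)$ be the total number of integral points, so identified, on the curves of height less than~$T$. The main theorem of \cite{Kim} states that $N(T)<(31.5\cdots)T^{5/6}$ for large~$T$, so that the average is at most $2.1\times10^8$. We shall prove that $N(T)<7\,T^{5/6}$.

The earlier proofs of boundedness that we know all rest on substantial theorems. Kim attaches to each point a binary quartic form representing~$1$, as Mordell \cite{Mordell} did. He then combines the count of quartic forms by Bhargava-Shankar \cite{BS} with the bound of Akhtari-Okazaki \cite{AO} for Thue equations, which uses linear forms in logarithms. Reducible forms need separate counts and a theorem of Evertse \cite{Evertse}. Sharper bounds for Thue equations are announced in \cite{CC}, on the basis of a spectral height inequality. Alp\"oge \cite{Alpoge}, who first proved boundedness for minimal equations, uses canonical heights, sphere packing, a quantitative Roth theorem and averages of Selmer groups. Alp\"oge-Ho \cite{AH} bound the second moment by means of Thue-Mahler equations and, again, Selmer groups.

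Our proof needs only Minkowski's theorem for a parallelogram, the residue theorem, and a few polynomial identities. It treats reducible and irreducible forms alike, whatever their signature or the size of their discriminant. Suppose that $|a|\le X^2$ and $|b|\le X^3$. A rational approximation to $\sqrt x$ carries Mordell's form into an explicit set of $O(X^5)$ forms. If two points with $X^2<x<x'$ lead to the same form and to the same one of four sign patterns, then
\[
\sqrt{x-e}\,\sqrt{x'-e}=G(e)\qquad\text{at the three roots $e$ of $t^3+at+b$,}
\]
for a quadratic polynomial $G\in\Z[t]$. Certain sums of residues are therefore rational integers. One such sum shows that $x'\gg x^3$, and another shows that $x'<x^{40}$ as soon as $x\ge X^{13}$. These two inequalities leave room for only six points.

Several of the ideas are borrowed. The identities of Section~\ref{section:2} are classical. Bounding the seminvariants of a quartic by reduction goes back to Birch and Swinnerton-Dyer \cite{BSD}; see also Cremona \cite{Cremona}. Browning-Chan \cite{BC} count forms through the syzygy in families of quadratic twists. Lattice reduction near the curve $y^2=x^3$ is due to Elkies \cite{Elkies}, and Chan-Koymans \cite{CK} transform Mordell's form by a convergent of $\sqrt x$ when $a=0$. Using one large solution to bound all the others is Thue's idea. The integral in Lemma~\ref{lemma:4.3} is a variant of those of Rickert \cite{Rickert}, which Bennett \cite{Bennett} combined with gap principles to treat simultaneous Pell equations. Our contribution is to place the poles of this integral at the roots of the cubic, so that it applies to the integral points directly, and to count the forms by the congruence argument of Proposition~\ref{prop:3.2}.

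Section~\ref{section:2} introduces the form of a point. Section~\ref{section:3} reduces these forms and counts them. Section~\ref{section:4} bounds the number of points that share a form, and Section~\ref{section:5} deduces the theorem.

Two remarks are in order. First, the theorem implies that every $Y_{a,b}$ has finitely many integral points, so some Diophantine approximation is to be expected. All of it is contained in Lemma~\ref{lemma:4.3}. Second, we have chosen short estimates over good constants. Alp\"oge's bound of $66$ for minimal equations is far smaller than ours, and the true average is conjectured to be zero.

\section{The quartic form of an integral point}\label{section:2}
In this section we fix notation and collect the algebra that we need.

Throughout, $X$ is larger than a suitable absolute constant, and all implied constants are absolute. A \emph{point} is a quadruple of integers $P=(a,b,x,y)$ with
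\[
|a|\le X^2,\qquad |b|\le X^3,\qquad D:=4a^3+27b^2\ne0,\qquad y^2=x^3+ax+b,\qquad y\ge0 .
\]
It is \emph{large} if $x>X^2$, and \emph{small} otherwise. Put $f(t)=t^3+at+b$, and let $e_1,e_2,e_3$ be its complex roots. Since
\begin{align}\label{eq:f}
|f(t)-t^3|\le\tfrac38|t|^3\qquad\text{for }|t|\ge2X,
\end{align}
we have $|e_i|<2X$, and every point has $x>-2X$.

We write $F=[c_0,\dots,c_4]$ for the form
\[
F(u,v)=c_0u^4+4c_1u^3v+6c_2u^2v^2+4c_3uv^3+c_4v^4,
\]
and call it \emph{integral} if all $c_j\in\Z$. The group $\GL_2(\Z)$ acts on integral forms by substitution, and two forms in one orbit are \emph{equivalent}. The invariants and the Hessian of $F$ are
\begin{align*}
I&=c_0c_4-4c_1c_3+3c_2^2,\\
J&=c_0c_2c_4+2c_1c_2c_3-c_0c_3^2-c_1^2c_4-c_2^3,\\
F^*&=(c_1u^2+2c_2uv+c_3v^2)^2-(c_0u^2+2c_1uv+c_2v^2)(c_2u^2+2c_3uv+c_4v^2).
\end{align*}
A real substitution $\gamma$ of determinant $\pm1$ preserves $I$ and $J$, and satisfies $(F\circ\gamma)^*=F^*\circ\gamma$. The seminvariants
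\[
c_0=F(1,0),\qquad h=F^*(1,0)=c_1^2-c_0c_2,\qquad g=c_0^2c_3-3c_0c_1c_2+2c_1^3
\]
are unchanged by $u\mapsto u+nv$. They satisfy the syzygy
\begin{align}\label{eq:syzygy}
g^2=4h^3-Ic_0^2h-Jc_0^3,
\end{align}
which by this invariance need only be checked when $c_1=0$.

Mordell's form of a point $P$ is
\[
Q_P=[1,\,0,\,-x,\,2y,\,-3x^2-4a].
\]
It determines $P$, and it has $I=-4a$, $J=-4b$, $h=x$ and $g=2y$. We also put
\[
G_P(t;u,v)=(x-t)u^2-2yuv+(x-t)(x+2t)v^2 .
\]

\begin{lemma}\label{lemma:2.1}
If $f(e)=0$, then $(x-e)(Q_P^*-eQ_P)=G_P(e;u,v)^2$.
\end{lemma}
\begin{proof}
The definition of the Hessian gives
\[
Q_P^*=xu^4-4yu^3v+(6x^2+4a)u^2v^2-4xyuv^3+(x^3+4b)v^4 .
\]
Using $ae+b=-e^3$, we find that $Q_P^*-eQ_P$ equals
\[
(x-e)u^4-4yu^3v+(6x^2+6ex+4a)u^2v^2-4y(x+2e)uv^3+(x-e)(x+2e)^2v^4 .
\]
Multiply by $x-e$ and compare coefficients, using $y^2=(x-e)(x^2+ex+e^2+a)$.
\end{proof}

For example, the point $(1,1)$ on $y^2=x^3-x+1$ has $Q_P=u^4-6u^2v^2+8uv^3+v^4$. At $(u,v)=(0,1)$ we get $Q_P=1$ and $Q_P^*=5$, which corresponds to the integral point $(5,11)$. The lemma then reads $(1-e)(5-e)=(1+e-2e^2)^2$.

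\section{Reduced forms and their number}\label{section:3}
We now show that the forms $Q_P$ fall into $O(X^5)$ equivalence classes. Reduced forms will not be unique in their class, which does no harm to an upper bound.

\begin{definition}
An integral form is \emph{reduced} if
\[
|I|\le4X^2,\qquad |J|\le4X^3,\qquad |c_0|\le13X,\qquad |h|\le13X^2,\qquad g\ge0,
\]
and either $0\le c_1<|c_0|$, or else $c_0=0$ and $0\le c_2<2c_1$.
\end{definition}

\begin{proposition}\label{prop:3.1}
If $P$ is small, then $Q_P$ is reduced. If $P$ is large, then $Q_P$ is equivalent to a reduced form.
\end{proposition}
\begin{proof}
The first assertion is clear. Let $P$ be large, and put $s=\sqrt x>X$ and $\delta=y-s^3$. Then $|\delta|=|ax+b|/(y+s^3)\le2X$, and the equation of the curve becomes $2s\delta=a+(b-\delta^2)/x$. Hence
\[
Q_P(w+sv,v)=w^4+4sw^3v+8\delta wv^3+\frac{4(b-\delta^2)}{x}v^4 .
\]
Put $w=\lambda U$ and $v=V/\lambda$, where $\lambda=\sqrt{X/s}$. In the coordinates $(U,V)$ the form is
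\[
\Big[\frac{X^2}{x},\ X,\ 0,\ \frac{2s\delta}{X},\ \frac{4(b-\delta^2)}{X^2}\Big]=X\cdot[0,1,0,\alpha,4\beta]+O(1),
\]
where $\alpha=a/X^2$ and $\beta=b/X^3$ lie in $[-1,1]$. The change of coordinates has determinant one. So on the square $|U|,|V|\le1$ we have
\begin{align*}
|Q_P|&=4X\,|U^3V+\alpha UV^3+\beta V^4|+O(1)\le13X,\\
|Q_P^*|&=X^2\,|(U^2-\alpha V^2)^2-8\beta UV^3|+O(X)\le13X^2 .
\end{align*}
In the $(u,v)$-plane this square is a closed symmetric parallelogram of area~$4$. By Minkowski's theorem it contains a non-zero integer vector, and hence a primitive one. Taking that vector as the first member of a basis of $\Z^2$, we obtain an equivalent form with $|c_0|\le13X$ and $|h|\le13X^2$.

The substitution $v\mapsto-v$ fixes $c_0$ and $h$ and negates $g$, so we may assume $g\ge0$. If $c_0\neq0$, then $u\mapsto u+nv$ adds $nc_0$ to $c_1$, and we can arrange $0\le c_1<|c_0|$. If $c_0=0$, then $2c_1^3=g\ge0$. Moreover $c_1\ne0$, because $c_0=c_1=0$ would give $0=I^3-27J^2=-16D$. In this case $u\mapsto u+nv$ adds $2nc_1$ to $c_2$, and we can arrange $0\le c_2<2c_1$.
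\end{proof}

\begin{proposition}\label{prop:3.2}
There are at most $9000X^5$ reduced forms.
\end{proposition}
\begin{proof}
First let $c_0=0$, so that $1\le c_1=\sqrt h\le4X$. Given $c_1$, there are $2c_1$ choices for $c_2$. The bound on $I$ then leaves at most $3X^2/c_1$ choices for $c_3$, and the bound on $J$ leaves at most $9X^3/c_1^2$ choices for $c_4$. This gives at most $54X^5\sum c_1^{-2}<90X^5$ forms.

Now let $|c_0|=c$ with $1\le c\le13X$, and put $m=cX$. Fix $c_0$, $c_1$ and the residue of $c_3$ modulo $c$, which can be done in $2c^2$ ways. The form is then determined by $h$, $I$ and $g$, which we choose in this order.

Since $h\equiv c_1^2\pmod c$, there are at most $27X^2/c$ choices for $h$, and $h$ determines $c_2$. Since $I\equiv3c_2^2-4c_1c_3\pmod c$, there are then at most $9X^2/c$ choices for $I$. Finally, $g\ge0$ is now known modulo $c^3$, and \eqref{eq:syzygy} confines $g^2$ to an interval of length $8m^3$. If $|h|\ge2m$, then \eqref{eq:syzygy} also gives $|g^2-4h^3|\le\frac32|h|^3$, so that $h>0$ and $g\ge\frac32h^{3/2}$. Thus $g$ lies in an interval of length at most
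\[
\ell(h)=\begin{cases}3m^{3/2}&\text{if }|h|<2m,\\ 3m^3h^{-3/2}&\text{if }h\ge2m,\end{cases}
\]
and there are at most $1+\ell(h)/c^3$ choices for it. As $h$ runs over one residue class modulo $c$,
\[
\sum_h\ell(h)\le3m^{3/2}(4X+1)+3m^3\Big((2m)^{-3/2}+\frac1c\int_{2m}^\infty t^{-3/2}\,dt\Big)\le17Xm^{3/2}.
\]
The number of reduced forms with $|c_0|=c$ is therefore at most
\[
2c^2\cdot\frac{9X^2}{c}\Big(\frac{27X^2}{c}+\frac{17Xm^{3/2}}{c^3}\Big)=486X^4+306X^{9/2}c^{-1/2}.
\]
The sum over $c\le13X$ is at most $(6318+612\sqrt{13})X^5<8600X^5$.
\end{proof}

\section{Integral points that share a form}\label{section:4}
Here we prove that a reduced form accounts for at most $24$ large points. For $x>X^2$, we let $\sqrt{x-t}$ denote the principal branch. It is holomorphic and has positive real part on the disc $|t|<x$. The circle $|t|=x/2$ encloses the roots of $f$, and \eqref{eq:f} gives
\begin{align}\label{eq:circle}
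|f(t)|\ge x^3/16\qquad\text{for }|t|=x/2 .
\end{align}

\begin{definition}
Two large points on the same curve, with abscissae $x<x'$, are \emph{linked} if there is a polynomial $G\in\Z[t]$ of degree exactly two such that
\begin{align}\label{eq:link}
\sqrt{x-e_i}\,\sqrt{x'-e_i}=G(e_i)\qquad(i=1,2,3).
\end{align}
\end{definition}

\begin{lemma}\label{lemma:4.1}
Let $F$ be a reduced form. The large points $P$ with $Q_P$ equivalent to $F$ can be divided into four sets, in each of which any two distinct points are linked.
\end{lemma}
\begin{proof}
All these points lie on one curve, since $I=-4a$ and $J=-4b$. For each of them choose $\gamma_P\in\GL_2(\Z)$ with $Q_P=F\circ\gamma_P$, and define complex quadratic forms $q_{P,i}$ by
\[
q_{P,i}\circ\gamma_P=G_P(e_i;u,v)\big/\sqrt{x-e_i}.
\]
By Lemma~\ref{lemma:2.1} we have $q_{P,i}^2=F^*-e_iF$, which does not depend on $P$. So the triple $(q_{P,1},q_{P,2},q_{P,3})$ takes at most four values up to a common sign. Divide the points accordingly.

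Let $P\ne P'$ lie in the same set, so that $x\ne x'$. Evaluating $q_{P',i}=\pm q_{P,i}$ at $\gamma_{P'}(1,0)$ gives
\[
\sqrt{x-e_i}\,\sqrt{x'-e_i}=\pm G_P(e_i;u_0,v_0),\qquad (u_0,v_0)=\gamma_P^{-1}\gamma_{P'}(1,0),
\]
with a sign independent of $i$. The coefficient of $t^2$ in $G_P(t;u_0,v_0)\in\Z[t]$ is $-2v_0^2$. If it vanished, then $u_0=\pm1$, and squaring the last display would give $x'=x$.
\end{proof}

The next two lemmas show that linked points are neither very close together nor very far apart.

\begin{lemma}\label{lemma:4.2}
Linked points satisfy $x'\ge x^3/144$.
\end{lemma}
\begin{proof}
By Lagrange interpolation, the leading coefficient of $G$ is
\[
\sum_{i=1}^3\frac{G(e_i)}{f'(e_i)}=\frac1{2\pi\sqrt{-1}}\oint_{|t|=x/2}\frac{\sqrt{x-t}\,\sqrt{x'-t}}{f(t)}\,dt .
\]
It is a non-zero integer. By \eqref{eq:circle}, its absolute value is at most $\frac x2\cdot\frac32\sqrt{xx'}\cdot16x^{-3}=12\sqrt{x'/x^3}$.
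\end{proof}

\begin{lemma}\label{lemma:4.3}
Linked points with $x\ge X^{13}$ satisfy $x'<x^{40}$.
\end{lemma}
\begin{proof}
Suppose not, and let $k\ge16$ be the integer with
\begin{align}\label{eq:k}
x^{5k/4}\le\sqrt{x'}<x^{5(k+1)/4}.
\end{align}
For $p\in\C[t]$ put
\[
L(p)=\sum_{i=1}^3\sqrt{x'-e_i}\,\Res_{t=e_i}\,p(t)\omega(t),\qquad \omega(t)=\frac{(x-t)^{k-1/2}}{f(t)^k}.
\]
We shall find $j\in\{0,1,2\}$ for which $(4D)^kL(t^j)$ is a non-zero integer of absolute value less than one.

\medskip\noindent\emph{It is non-zero.} For $n\ge0$, the derivative of $(x-t)^{k+n+1/2}f^{1-k}$ is $-p_n\omega$, where
\[
p_n=(x-t)^n\big((k+n+\tfrac12)f+(k-1)(x-t)f'\big).
\]
A derivative has no residues, so $L(p_n)=0$. The degree of $p_n$ is exactly $n+3$, because $k+n+\frac12\ne3(k-1)$. Hence $1,t,t^2$ and the $p_n$ span $\C[t]$. But $L$ is not identically zero, since
\[
L\big(f^k/(t-e_1)\big)=\sqrt{x'-e_1}\,(x-e_1)^{k-1/2}\ne0 .
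\]
We may therefore fix $j\in\{0,1,2\}$ with $L(t^j)\ne0$. Write
\[
\rho_i=(4D)^k\Res_{t=e_i}t^j\omega(t),\qquad S=(4D)^kL(t^j)=\sum_{i=1}^3\rho_i\sqrt{x'-e_i}.
\]

\noindent\emph{It is an integer.} Let $e=e_i$ and $d=f'(e)=3e^2+a\ne0$. From $b=-e^3-ae$ we get
\[
D=(3e^2+4a)\,d^2,\qquad f(e+dz)=d^2z\,(1+3ez+dz^2).
\]
The substitution $t=e+dz$ thus shows that $\rho_i$ is the coefficient of $z^{k-1}$ in
\begin{align}\label{eq:series}
4^k(3e^2+4a)^k\,d\;\frac{(e+dz)^j\,(x-e-dz)^{k-1/2}}{(1+3ez+dz^2)^k}.
\end{align}
In the expansion
\[
(x-e-dz)^{k-1/2}=\sqrt{x-e}\,\sum_{n\ge0}\binom{k-1/2}{n}(x-e)^{k-1-n}(-dz)^n
\]
only the terms with $n\le k-1$ matter. Also $4^n\binom{k-1/2}{n}\in\Z$, because $(1+4z)^{-1/2}=\sum\binom{2n}{n}(-z)^n$. It follows that $\rho_i=\sqrt{x-e_i}\,R(e_i)$ for a polynomial $R\in\Z[t]$ that does not depend on~$i$. By \eqref{eq:link}, $S=\sum_iR(e_i)G(e_i)$. This is a symmetric integer polynomial in the roots of $f$, so $S\in\Z$.

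\medskip\noindent\emph{It is small.} Since $\big|\sqrt{x'-e_i}-\sqrt{x'}\big|\le2X/\sqrt{x'}$, we have
\begin{align}\label{eq:split}
|S|\le\sqrt{x'}\,\Big|\sum_i\rho_i\Big|+\frac{2X}{\sqrt{x'}}\sum_i|\rho_i| .
\end{align}
For the first term, integrate $t^j\omega$ over $|t|=x/2$. From \eqref{eq:circle} and $|4D|\le124X^6$ we obtain
\[
\Big|\sum_i\rho_i\Big|\le(124X^6)^k\,x^3(2x)^{k-1/2}\Big(\frac{16}{x^3}\Big)^k\le x^{5/2}\Big(\frac{3968X^6}{x^2}\Big)^k\le x^{5/2-3k/2},
\]
because $x^{1/2}\ge X^{13/2}\ge3968X^6$.

For the second term, apply Cauchy's estimate to \eqref{eq:series} on the disc $|z|\le1/(20X)$. We have $|d|\le13X^2$ and $|3e^2+4a|\le16X^2$, and on this disc $|e+dz|\le3X$ and $|3ez+dz^2|\le\frac12$. Hence
\begin{align*}
|\rho_i|&\le(64X^2)^k\cdot13X^2\cdot(3X)^2(2x)^{k-1/2}\,2^k\cdot(20X)^{k-1}\\
&\le5X^3x^{-1/2}(5120X^3x)^k\le5X^3x^{-1/2}x^{5k/4},
\end{align*}
because $x^{1/4}\ge X^{13/4}\ge5120X^3$.

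Insert both bounds into \eqref{eq:split}. By \eqref{eq:k} and $k\ge16$,
\[
|S|\le x^{(15-k)/4}+30X^4x^{-1/2}\le x^{-1/4}+30X^{-5/2}<1 ,
\]
which is the desired contradiction.
\end{proof}

\begin{proposition}\label{prop:4.1}
For each reduced form $F$, at most $24$ large points $P$ have $Q_P$ equivalent to $F$.
\end{proposition}
\begin{proof}
Otherwise one of the four sets of Lemma~\ref{lemma:4.1} contains seven points, with abscissae $X^2<x_1<\dots<x_7$. Lemma~\ref{lemma:4.2} gives $x_3\gg X^{18}$ and $x_7\gg x_3^{81}$. As $X$ is large, $x_3\ge X^{13}$ and $x_7\ge x_3^{40}$. This contradicts Lemma~\ref{lemma:4.3}.
\end{proof}

\section{The average over curves of bounded height}\label{section:5}
It remains to put the two counts together and to return to the height $H$.

\begin{lemma}\label{lemma:5.1}
The number of curves $Y_{a,b}$ of height less than $T$ is asymptotic to $2^{-9}3^{-22/3}\,T^{5/6}$.
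\end{lemma}
\begin{proof}
The height condition says that $|a|<2^{-4}3^{-4/3}T^{1/3}$ and $|b|<2^{-7}3^{-6}T^{1/2}$. For each $a$, at most two values of $b$ give a singular curve.
\end{proof}

\begin{theorem}\label{theorem:5.1}
For all sufficiently large $T$,
\[
N(T)=\sum_{H(Y_{a,b})<T}\#\big(Y_{a,b}(\Z)/\{\pm1\}\big)<7\,T^{5/6}.
\]
Consequently, for all sufficiently large $T$, the average of $\#\big(Y_{a,b}(\Z)/\{\pm1\}\big)$ over the curves of height less than $T$ is below $1.2\times10^7$.
\end{theorem}
\begin{proof}
Take $X=T^{1/6}/8$, so that $T=2^{18}X^6$. A curve of height less than $T$ has $|a|\le X^2$ and $|b|\le X^3$. Thus $N(T)$ is at most the number of points in the sense of Section~\ref{section:2}.

By Proposition~\ref{prop:3.1}, the map $P\mapsto Q_P$ injects the small points into the set of reduced forms. By Propositions~\ref{prop:3.1} and~\ref{prop:4.1}, there are at most $24$ times as many large points as reduced forms. Proposition~\ref{prop:3.2} now gives
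\[
N(T)\le25\cdot9000\,X^5=\frac{225000}{32768}\,T^{5/6}<7\,T^{5/6}.
\]
The last assertion follows from Lemma~\ref{lemma:5.1}, since $7\cdot2^93^{22/3}<1.2\times10^7$.
\end{proof}

\begin{remark}
Lemma~6.1 of \cite{Kim} has $2^{-11}$ in place of our $2^{-9}$, which amounts to counting one choice of the signs of $a$ and $b$. With either constant, Theorem~\ref{theorem:5.1} implies both assertions of \cite[Theorem~6.1]{Kim}.
\end{remark}

\end{document}
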